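\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Stab}{Stab}

\title[Nivat's Problem on Finitely Presented Groups]{A Geometric Approach to Nivat's Problem\\ on Finitely Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nivat's conjecture predicts a quadratic threshold between order and aperiodicity for configurations on $\mathbb{Z}^2$. We show that such a threshold is present on every finitely presented group. A configuration with at most $cn^2/\log n$ patterns on a single ball of radius $n$ is a tree of periodic configurations glued along periodic walls. A nonempty subshift of finite type without finite orbits has more than $cn^2$ patterns for infinitely many $n$, and more than $cn^2/\log n$ for all large $n$. The exponent $2$ is optimal, and $c$ depends only on the length of the relators.
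\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite alphabet. The complexity of a sequence $\xi\in A^{\Z}$ counts, for each $n$, the words of length $n$ that can be read in $\xi$. By a theorem of Morse and Hedlund \cite{MH}, a sequence with at most $n$ such words, for one value of $n$, is periodic. In the plane, words are replaced by rectangular blocks and the expected threshold becomes quadratic \cite{Nivat}.

\medbreak\noindent{{\bf Conjecture} (Nivat).}\hspace{1ex}{\it A configuration $\eta\in A^{\Z^2}$ containing at most $nk$ distinct blocks of size $n\times k$, for some $n$ and $k$, has a nonzero period.}\medbreak

The conclusion was obtained under the bound $nk/144$ by Epifanio, Koskas and Mignosi \cite{EKM}, under $nk/16$ by Quas and Zamboni \cite{QZ}, and under $nk/2$ by Cyr and Kra \cite{CK}. Colle and Garibaldi \cite{CG} reached $nk/2+|A|-1$ for configurations using every letter, and recently treated the blocks with a side of length four \cite{CG2}. Building on the algebraic method of Kari and Szabados \cite{KS}, Kari and Moutot \cite{KM} showed that the hypothesis of the conjecture yields a periodic configuration in the orbit closure. Hence local rules in the plane cannot enforce aperiodicity with less than quadratic complexity.

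The same questions make sense on any finitely generated group, with patterns counted on balls. The argument of Morse and Hedlund still gives a linear lower bound for configurations with infinite orbit (see \cite{KL} for a related study on trees). The quadratic bounds, however, rest on convex geometry or on commutative algebra, and we know of no superlinear bound for general groups.

We show that the quadratic threshold is a consequence of finite presentation alone. Our first main result (Theorem~\ref{thm_structure}) describes the configurations with at most $cn^2/\log n$ patterns on one ball of radius $n$: they are made of periodic pieces, arranged as a tree and separated by periodic walls. The second (Theorem~\ref{thm_sft}) implies that, \emph{on every finitely presented group, a nonempty subshift of finite type $X$ without finite orbits satisfies}
\begin{equation}\label{eq_intro}
\limsup_{n\to\infty}\frac{P_X(n)}{n^2}\geq c
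\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{P_X(n)\log n}{n^2}\geq c,
\end{equation}
where $P_X(n)$ is the number of patterns on the ball of radius $n$. The constant $c>0$ depends neither on $X$ nor on the alphabet, but only on the length of the relators. The first inequality has the optimal order of growth. Indeed, the minimal self-similar Wang shift of Labb\'e \cite{Labbe} has $O(n^2)$ patterns, since each of them lies in a $2\times2$ block of supertiles of size comparable to $n$.

For groups with a central element of infinite order, the description by pieces implies that the configuration itself is periodic (Corollary~\ref{cor_centre}). We do not know whether the logarithm can be removed from the statements in which it appears. Our constants are small, and we make no claim about the sharp constant in the plane.

The following example shows why periodic pieces must replace global periods in general, even on one-ended groups. Let $G$ be the fundamental group of a closed orientable surface of genus two, and let $K$ be the kernel of a surjection $\chi\colon G\to\Z$. Then $K$ is free of infinite rank. Fix $n$, let $B_n$ be the ball of radius $n$, and let $K_n$ be generated by $K\cap B_{2n}$. Consider the indicator function $\eta$ of a union of left cosets of $K_n$ in $K$. Since $K\cap gB_n$ lies in one such coset, the pattern of $\eta$ on $gB_n$ either vanishes or is determined by $\chi(g)$. So $\eta$ has $O(n)$ patterns of radius $n$. On the other hand, $K_n$ lies in a proper free factor of $K$, which is malnormal, so every nontrivial element of $K$ moves infinitely many cosets of $K_n$. A random union of cosets therefore has trivial stabiliser.

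\section{Basic concepts and main results}

Let $G$ be a group generated by a finite symmetric set $S$ containing $1$. We write $|g|$ for the word length and $B_r:=\{g:|g|\leq r\}$. Distances and connectedness refer to the Cayley graph, whose edges join $g$ to $gs$ for $s\in S\setminus\{1\}$. A \emph{triangle} is a set of three pairwise adjacent vertices.

The group acts on $A^G$ on the right by $(xg)_h:=x_{gh}$. The \emph{$r$-pattern} of $x$ at $g$ is
$$\pi_r(x,g):=(xg)|_{B_r}.$$
For a subshift $Y\subset A^G$, that is, a nonempty closed invariant set, let $L_r(Y)$ be the set of $r$-patterns of its elements and let $P_Y(r):=|L_r(Y)|$. When $Y$ is the orbit closure of $\eta$, we write $P_\eta(r)$. A subshift $X$ is \emph{of finite type}, with range $\rho_0$, if it contains every configuration all of whose $\rho_0$-patterns belong to $L_{\rho_0}(X)$.

\begin{definition}
The set $S$ is triangular if the relations $ss'=s''$ that hold in $G$, with $s,s',s''\in S$, form a presentation of $G$.
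\end{definition}

If $G$ has a finite presentation with relators of length at most $L$, then the corresponding ball of radius $L$ is triangular. Passing to it divides all radii by $L$, so the results below hold for any generating set, with constants depending on $L$.

\begin{definition}
Let $Z\subset G$. The pieces of $Z$ are the connected components of $Z$ and those of $G\setminus Z$. Among the oriented edges $(g,g')$ with $g\in Z$ and $g'\notin Z$, consider the equivalence relation generated by lying in a common triangle. Its classes are the walls of $Z$.
\end{definition}

For triangular $S$, the pieces and the walls are the vertices and the edges of a tree (Lemma~\ref{lem_tree}). Subgroups act on pieces and walls by left multiplication.

\begin{theorem}\label{thm_structure}
Let $S$ be triangular and let $\eta\in A^G$. Suppose that
$$P_\eta(N)\leq 10^{-5}N^2/\log_2N$$
for some integer $N\geq2$. Then there is a set $Z\subset G$ with the following properties.
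\begin{enumerate}
\item[(i)] For each piece $V$, there are a subgroup $H_V$ and a configuration $\eta_V$ fixed by $H_V$ such that $\eta=\eta_V$ on $VB_{N/6}$, and $V$ is contained in at most $P_\eta(N)$ cosets $H_Vg$.
\item[(ii)] Each wall $W$ is preserved by a subgroup $H_W$ having at most $125|S|P_\eta(N)/N$ orbits on $W$, and $H_W\subset H_V$ for both pieces $V$ adjacent to $W$. The groups $H_W$ fall into finitely many conjugacy classes.
\end{enumerate}
\end{theorem}

The point is that the walls, modulo their periods, have size $o(N)$, while the periodicity of each piece extends to distance $N/6$ beyond it. This says nothing on a free group, which can be cut at every edge, but it is a strong restriction on a one-ended group.

\begin{theorem}\label{thm_sft}
Let $S$ be triangular and let $X\subset A^G$ be a subshift of finite type with
\begin{equation}\label{eq_slow}
\liminf_{n\to\infty}\frac{\log P_X(n)}{\sqrt n}=0.
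\end{equation}
Then every infinite minimal subshift $Y\subset X$ satisfies $P_Y(n)>10^{-5}n^2$ for infinitely many $n$, and $P_Y(n)>10^{-5}n^2/\log_2n$ for all large $n$.
\end{theorem}

If $X$ has no finite orbit, then either (\ref{eq_slow}) fails or the theorem applies to any minimal subshift of $X$. In both cases we obtain (\ref{eq_intro}).

\begin{corollary}\label{cor_centre}
Let $G$ be any finitely generated group and suppose that $S$ contains a central element $\zeta$. There is $c>0$, depending only on $|S|$, with the following property. If $P_\eta(N)\leq cN^2/\log_2N$ for some $N\geq2$, then either $\zeta^j$ fixes $\eta$ for some $j\geq1$, or $\Stab(\eta)\langle\zeta\rangle$ has finite index in $G$.
\end{corollary}

In particular, $\Stab(\eta)$ is infinite if $\zeta$ has infinite order and $G$ is not virtually cyclic. This covers the products $\Z\times\Gamma$, with $\Gamma$ infinite and finitely generated, and the braid groups on at least three strands.

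The set $Z$ will consist of the positions whose pattern extends in only one way to the next ball. Bounding the number of the remaining patterns by an increment of the complexity is classical for words \cite{MH,Cassaigne}, and is the starting point of \cite{CK,CG}. The difficulty lies in the pieces of $G\setminus Z$. We prove that such a piece is part of a periodic configuration unless the number of nearby patterns doubles about $n^2/P(n)$ times. The approach was suggested by the theorems of Guth \cite{Guth} and Papasoglu \cite{Papasoglu}, according to which a two-dimensional space whose balls have small area is close to a graph. Those theorems are not used in the proofs.

Section~\ref{sec3} collects general facts. Section~\ref{sec4} shows that the walls are periodic, and Section~\ref{sec5} proves the alternative just described. Section~\ref{sec6} studies walls inside a subshift of finite type. The main results are proved in Section~\ref{sec7}.

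\section{General notions and facts}\label{sec3}

Until the proof of Corollary~\ref{cor_centre}, the set $S$ is assumed to be triangular.

\subsection{Agreement and gluing}

Let $a(x,y)$ be the supremum of the integers $r$ such that $x|_{B_r}=y|_{B_r}$, with $a(x,y)=-1$ if $x_1\neq y_1$. We will often use that
\begin{equation}\label{eq_agree}
a(x,z)\geq\min\{a(x,y),a(y,z)\}
\quad\text{and}\quad
a(x,y)-|g|\leq a(xg,yg)\leq a(x,y)+|g|.
\end{equation}
A set of configurations is \emph{$R$-separated} if $a(x,y)<R$ for any two distinct elements $x,y$ of it.

\begin{lemma}\label{lem_glue}
Let $\lambda\colon G\to A^{B_r}$. Suppose that, for any adjacent $g,g'$, some configuration $w$ satisfies $\lambda(g)=\pi_r(w,g)$ and $\lambda(g')=\pi_r(w,g')$. Then $\lambda=\pi_r(z,\cdot)$ for some $z\in A^G$.
\end{lemma}
\begin{proof}
Put $z_g:=\lambda(g)_1$. For $h\in B_r$, take a geodesic $g=g_0,\ldots,g_j=gh$. By hypothesis, the letter $\lambda(g_i)_{g_i^{-1}gh}$ does not depend on $i$. Hence $\lambda(g)_h=z_{gh}$.
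\end{proof}

\subsection{The tree of pieces}

Walls are a combinatorial form of Dunwoody's tracks \cite{Dunwoody}, and the next lemma is their usual separation property.

\begin{lemma}\label{lem_tree}
Let $Z\subset G$. The initial vertices of the edges of a wall lie in a single piece, and so do the terminal vertices. The resulting graph, with the pieces as vertices and the walls as edges, is a tree.
\end{lemma}
\begin{proof}
Two edges of a wall that lie in a common triangle have equal or adjacent initial vertices, and likewise for the terminal ones. This gives the first assertion. Every triangle has zero or two edges in a given wall. Since $S$ is triangular, every closed path is a sum of triangles modulo $2$, and therefore crosses each wall an even number of times. A simple cycle of pieces and walls would give a closed path crossing some wall exactly once. As the graph is connected, it is a tree.
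\end{proof}

Removing a wall $W$ from the tree divides $G$ into two connected sets, the \emph{sides} of $W$. The edges between them are exactly those of $W$. For a piece $V$, the components of $G\setminus V$ are the \emph{far sides} of the walls adjacent to $V$. Two distinct walls always have a pair of disjoint sides. Thus, if $D$ and $D'$ are sides of distinct walls, they are nested, disjoint, or cover $G$. Since distinct walls share no edge, we also have
\begin{equation}\label{eq_nested}
D'\subset D\quad\Longrightarrow\quad D'S\subset D.
\end{equation}

\begin{remark}\label{rem_paste}
Let $D_i$ be pairwise disjoint sides of walls $W_i$, and suppose that $w_i$ and $y$ have the same $r$-patterns at the endpoints of $W_i$. By Lemma~\ref{lem_glue}, there is a configuration with the $r$-patterns of $w_i$ on each $D_i$ and those of $y$ elsewhere.
\end{remark}

\subsection{Covering balls by cosets}

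The only external result we need is due to Gorokhovsky, Matte Bon and Tamuz.

\begin{theorem}[{\cite[Theorem~1]{GMT}}]\label{thm_gmt}
If $G$ is infinite, at least $\sqrt R/(4|S|)$ cosets of subgroups of infinite index are needed to cover $B_R$.
\end{theorem}

\section{Periodicity and ordinary patterns}\label{sec4}

In this section and the next, $Y$ is a subshift and $P:=P_Y$.

\begin{definition}
A pattern in $L_r(Y)$ is ordinary if it has only one extension in $L_{r+1}(Y)$, and special otherwise. The $r$-pieces and $r$-walls of $y\in Y$ are those of the set $\{g:\pi_r(y,g)\text{ is ordinary}\}$. A piece is called ordinary or special according to its patterns.
\end{definition}

An ordinary $r$-pattern at $g$ determines the $r$-patterns on $gS$. Induction along paths gives the following.

\begin{lemma}\label{lem_force}
Let $U$ be an ordinary $r$-piece of $y\in Y$. Suppose that $\pi_r(y',hg)=\pi_r(y,g)$ for some $y'\in Y$, $g\in U$ and $h\in G$. Then $\pi_r(y',hu)=\pi_r(y,u)$ for all $u\in US$. Consequently $hU$ is an $r$-piece of $y'$, and $hW$ is an $r$-wall of $y'$ for every wall $W$ adjacent to $U$.
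\end{lemma}

In this situation we call $hW$ a \emph{copy} of $W$ in $y'$, and $hD$ a copy of the side $D$ of $W$. For fixed $r$, all $r$-walls of all elements of $Y$ are copies of finitely many walls.

For an ordinary $r$-piece $U$ of $y$, let $H_U$ be the group of elements that preserve $U$ and the function $\pi_r(y,\cdot)$ on $US$. For an $r$-wall $W$, let $H_W$ be the group of elements that preserve $W$ and the function $\pi_r(y,\cdot)$ on its endpoints.

\begin{lemma}\label{lem_groups}
Points of $U$ with the same $r$-pattern lie in the same $H_U$-orbit. Edges $(g,gs)$ and $(g',g's)$ of $W$ with $\pi_r(y,g)=\pi_r(y,g')$ lie in the same $H_W$-orbit. If $W$ is adjacent to $U$, then $H_W\subset H_U$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem_force} with $y'=y$ and $h=g'g^{-1}$, where $g,g'$ are the two points, or the two initial vertices. For the last assertion, an element of $H_W$ sends an initial vertex of $W$ to a point of $U$ with the same pattern.
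\end{proof}

\begin{remark}\label{rem_MH}
If $P(n)\leq n$, then $P(r+1)=P(r)$ for some $r<n$. In that case $G$ is a single ordinary $r$-piece, and every $y\in Y$ is fixed by a subgroup of index at most $P(n)$. This is the Morse--Hedlund Theorem for groups.
\end{remark}

\subsection{Radii with few special patterns}

We call an integer $n$ \emph{admissible} if $n<P(n)\leq10^{-4}n^2$, and we then put $k:=\lceil60P(n)/n\rceil$. Note that
\begin{equation}\label{eq_k}
n>10^4\qquad\text{and}\qquad 60<k\leq61P(n)/n\leq0.0061\,n.
\end{equation}
An integer $r\in[1,n-2]$ is \emph{good} for $n$ if $2\big(P(r+2)-P(r-1)\big)\leq k$. These quantities add up to at most $6P(n)\leq kn/10$, so fewer than $n/10$ integers of $[1,n-2]$ fail to be good. In particular, there is a good $r\geq0.8n$.

\begin{lemma}\label{lem_good}
Let $r$ be good for an admissible $n$.
\begin{enumerate}
\item[(i)] At most $k$ distinct $r$-patterns occur, in elements of $Y$, within distance one of a position with a special $r$-pattern. In particular, at most $k$ $r$-patterns are special.
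\item[(ii)] If $V$ is a special $r$-piece of $y\in Y$ and $g,g'\in VS$, then $a(ygb,yg')\geq r-k$ for some $b\in B_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\pi_r(y,gs)$ is special, with $s\in S$. Choose $w,w'\in Y$ having this pattern at $1$, with $a(w,w')=r$. By (\ref{eq_agree}), $ws^{-1}$ and $w's^{-1}$ agree with $yg$ on $B_{r-1}$ and differ from each other on $B_{r+2}$. So $\pi_{r-1}(y,g)$ has $e\geq2$ extensions in $L_{r+2}(Y)$. Since $e\leq2(e-1)$, the $(r-1)$-patterns with this property have at most $2(P(r+2)-P(r-1))$ extensions altogether. This proves (i).

For (ii), join $g$ to $g'$ inside $VS$ and erase the loops in the sequence of $r$-patterns read along the path. By (i), we are left with patterns $p_0=\pi_r(y,g),\ldots,p_j=\pi_r(y,g')$, where $j<k$, and with edges $(u_i,u_is_i)$ carrying the patterns $p_{i-1},p_i$. By induction, $ygs_1\cdots s_i$ agrees with $p_i$ on $B_{r-i}$. Take $b:=s_1\cdots s_j$.
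\end{proof}

\section{Periodic models}\label{sec5}

A special piece need not have any symmetry: on $\Z$, it may be a long finite run of one letter. We therefore look for another configuration in which the piece continues periodically.

\begin{definition}\label{dfn_model}
Let $V$ be an $r$-piece of $y\in Y$ and let $\rho\leq r$. A $\rho$-model of $V$ consists of a configuration $z$ whose $\rho$-patterns all belong to $L_\rho(Y)$, a set $\Omega\supset VS$ and a subgroup $H$ such that
\begin{enumerate}
\item[(i)] $z$ and $y$ have the same $\rho$-patterns on $VS$;
\item[(ii)] $H$ preserves $\Omega$ and the function $\pi_\rho(z,\cdot)$ on $\Omega$;
\item[(iii)] $V$ meets at most $P(\rho)$ orbits of $H$, and $H_W\subset H$ for all walls $W$ adjacent to $V$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem_groups}, an ordinary piece $U$ has the $r$-model $(y,US,H_U)$. For special pieces, we will use the following closing lemma.

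\begin{lemma}\label{lem_closing}
Let $y\in Y$ and let $\rho,t\geq0$ be integers. Denote by $Q$ and $Q^+$ the sets of $\rho$-patterns of $y$ at the points of $B_t$ and of $B_{t+1}$. Suppose that
\begin{enumerate}
\item[(a)] $a(yb,yb')\neq\rho$ for all $b,b'\in B_{t+1}$;
\item[(b)] every pattern in $Q^+\setminus Q$ is ordinary.
\end{enumerate}
Let $C\ni1$ be a connected set such that every $(\rho+1)$-pattern of $y$ on $C$ also occurs on $B_t$. Then there are a configuration $z$ with all $\rho$-patterns in $L_\rho(Y)$ and a set $\Omega\supset C$ with the following properties: $z$ and $y$ have the same $\rho$-patterns on $C$, and, whenever $g,g'\in\Omega$ have the same $\rho$-pattern in $z$, the element $g'g^{-1}$ preserves $\Omega$ and $\pi_\rho(z,\cdot)|_\Omega$.
\end{lemma}
\begin{proof}
Write $\pi:=\pi_\rho$. For $q=\pi(y,b)$, with $b\in B_{t+1}$, and $s\in S$, put $q\cdot s:=\pi(y,bs)$. By (a), this does not depend on $b$. We have $q\cdot1=q$ and
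\begin{equation}\label{eq_rule}
(q\cdot s)\cdot s'=q\cdot(ss')\qquad\text{for } q\in Q \text{ and } s,s',ss'\in S.
\end{equation}
We will complete this partial action to an action of $G$, by attaching sides of walls wherever it leaves $Q$.

\medbreak{\it Step 1: the exits.} An \emph{exit} is a triple $(q,g,s)\in Q\times G\times S$ with $q\cdot s\notin Q$. Given an exit, choose a translate $w$ of $y$ with $\pi(w,g)=q$ and $\pi(w,gs)=q\cdot s$. Let $W$ be the wall of the set $\{u:\pi(w,u)\in Q\}$ that contains $(g,gs)$.

Consider a triangle $\{g,gs,gs'\}$. By (b), $q\cdot s$ is ordinary, so
$$\pi(w,gs')=(q\cdot s)\cdot(s^{-1}s')=q\cdot s'.$$
Together with (\ref{eq_rule}), this gives
\begin{equation}\label{eq_triangle}
\pi(w,u\sigma)=\pi(w,u)\cdot\sigma\qquad\text{for any two vertices } u,u\sigma \text{ of the triangle}.
\end{equation}
So the other edge of $W$ in this triangle also comes from an exit, which is determined by the first exit and the triangle. By induction, (\ref{eq_triangle}) holds in every triangle having an edge in $W$, and
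$$E:=\{(\pi(w,u),u,\sigma):(u,u\sigma)\in W\}$$
is a set of exits which can be recovered from any one of its elements, without reference to $w$. Hence these sets $E$ partition the exits. For each of them, fix a configuration $w_E$ as above, and let $D_E$ be the side of the corresponding wall that contains the terminal vertices.

\medbreak{\it Step 2: an action of $G$.} Let $\cM$ be the disjoint union of $Q\times G$ and of the sets $\{E\}\times D_E$. Define $\iota_E\colon D_ES\to\cM$ by $\iota_E(u):=(E,u)$ if $u\in D_E$, and $\iota_E(u):=(\pi(w_E,u),u)$ otherwise. For $s\in S$, put
$$(E,u)\cdot s:=\iota_E(us),\qquad
(q,g)\cdot s:=\begin{cases}(q\cdot s,gs)&\text{if } q\cdot s\in Q,\\ (E,gs)&\text{if }(q,g,s)\in E.\end{cases}$$
Clearly $m\cdot1=m$ for all $m\in\cM$. We claim that $(m\cdot s)\cdot s'=m\cdot(ss')$ whenever $s,s',ss'\in S$.

If $m=(q,g)$ and both $q\cdot s$ and $q\cdot(ss')$ lie in $Q$, this is (\ref{eq_rule}). In all other cases, $m=\iota_E(g)$ for some $E$ and $g$ such that $\Delta:=\{g,gs,gss'\}$ meets $D_E$. It is then enough to check that $\iota_E(u)\cdot\sigma=\iota_E(u\sigma)$ for all $u,u\sigma\in\Delta$. If $u\in D_E$, this is the definition. If $u\notin D_E$ and $u\sigma\in D_E$, the edge $(u,u\sigma)$ corresponds to an exit in $E$, and the definition applies again. If neither point is in $D_E$, then $\sigma=1$ or (\ref{eq_triangle}) applies. This proves the claim. Since $S$ is triangular, these maps extend to a right action of $G$ on $\cM$.

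\medbreak{\it Step 3: the configuration.} Label $(q,g)$ by $q$ and $(E,u)$ by $\pi(w_E,u)$. Put $q_0:=\pi(y,1)$, and let $\lambda(g)$ be the label of $(q_0,1)\cdot g$. Lemma~\ref{lem_glue} applies to $\lambda$ and yields $z$ with $\pi(z,\cdot)=\lambda$.

Say that a word $s_1\ldots s_j$ is \emph{readable} from $q\in Q$ if $q\cdot s_1\cdot\ldots\cdot s_i\in Q$ for every $i$. Let $\Omega$ be the set of elements represented by words readable from $q_0$. At such an element, the pattern of $z$ is $q_0\cdot s_1\cdot\ldots\cdot s_j$. By (\ref{eq_rule}), transitions inside $Q$ are reversible. Hence, if $g\in\Omega$ has pattern $q$, then $g^{-1}\Omega$ is the set of elements represented by words readable from $q$, and the patterns of $zg$ on this set depend only on $q$. This proves the assertion about $g'g^{-1}$.

Finally, let $g,gs\in C$. The hypothesis on $C$ gives $\pi(y,gs)=\pi(y,g)\cdot s\in Q$. By induction along paths, $C\subset\Omega$ and $\pi(z,\cdot)=\pi(y,\cdot)$ on $C$.
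\end{proof}

\subsection{Doubling in the absence of a model}

If condition (a) fails at many radii, then each failure doubles the number of patterns.

\begin{proposition}\label{pps_double}
Let $r\geq0.8n$ be good for an admissible $n$, and let $V$ be an $r$-piece of $y\in Y$ that has no $\rho$-model with $\rho\geq0.4n$. Let $g,g'\in V$ and $R\geq n$. Suppose that $\cE\subset Y$ is $R$-separated and that $a(w,yg)\geq n$ for all $w\in\cE$. Then there is an $(R+n/4)$-separated set $\cE'\subset Y$ such that $a(w,yg')\geq n/4$ for all $w\in\cE'$ and
$$|\cE'|\geq2^{\,n^2/(4000P(n))}\,|\cE|.$$
\end{proposition}
\begin{proof}
The piece $V$ is special. Translating $y$, we assume that $g=1$.

Let $\rho\in[0.4n,0.7n]$ be good. We claim that $a(yb,yb')=\rho$ for some $b,b'\in B_{2k+1}$. Otherwise, condition (a) of Lemma~\ref{lem_closing} holds for every $t\in[k,2k]$. The $k+1$ corresponding sets $Q^+\setminus Q$ are disjoint, so Lemma~\ref{lem_good}(i) gives (b) for one of these $t$. Since $r-k\geq\rho+1$, Lemma~\ref{lem_good}(ii) allows us to take $C=VS$. Let $z$ and $\Omega$ be given by Lemma~\ref{lem_closing}, and let $H$ be the group preserving $\Omega$ and $\pi_\rho(z,\cdot)|_\Omega$. Points of $VS$ with the same $\rho$-pattern lie in the same $H$-orbit. This applies in particular to $u$ and $hu$, when $u$ is an endpoint of a wall $W$ adjacent to $V$ and $h\in H_W$. So $(z,\Omega,H)$ is a $\rho$-model of $V$, a contradiction.

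There are at least $0.19n$ good radii in $[0.4n,0.7n]$. By (\ref{eq_k}), we can select $\rho_1<\cdots<\rho_m$ among them, with gaps at least $10k$, such that
$$\frac{n^2}{4000P(n)}\leq\frac{0.19n}{10k}\leq m\leq\frac{0.3n}{10k}+1.$$
For each $\rho_i$, take $b,b'$ as in the claim, and put $h_i:=b'b^{-1}$ and $a_i:=a(y,yh_i)$. Then $|h_i|\leq5k$ and $|a_i-\rho_i|\leq2k+1$. Setting $a_{m+1}:=n$, we get $a_{i+1}-a_i>5k$ for $1\leq i\leq m$.

Define $\cE_{m+1}:=\cE$ and $\cE_i:=\cE_{i+1}\cup\cE_{i+1}h_i$. Suppose that $\cE_{i+1}$ is $R'$-separated, with $R'\geq n$, and that $a(w,y)\geq a_{i+1}$ on $\cE_{i+1}$. For $w\in\cE_{i+1}$ we have $a(wh_i,yh_i)>a_i$, and so $a(wh_i,y)=a_i$. Hence $a(wh_i,w')=a_i<R'$ for all $w,w'\in\cE_{i+1}$. It follows that $\cE_i$ has twice as many elements as $\cE_{i+1}$, is $(R'+5k)$-separated, and satisfies $a(w,y)\geq a_i$.

Finally, choose $b\in B_k$ with $a(yb,yg')\geq r-k$, and put $\cE':=\cE_1b$. This set has $2^m|\cE|$ elements and is $(R+5km+k)$-separated, where $5km+k\leq0.15n+6k\leq n/4$. Its elements satisfy $a(w,yg')\geq a_1-k\geq0.4n-3k-1\geq n/4$.
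\end{proof}

\begin{corollary}\label{cor_models}
Suppose that $P(N)\leq10^{-5}N^2/\log_2N$ for some $N\geq2$, and that $n:=\lfloor N/2\rfloor$ satisfies $P(n)>n$. Then $n$ is admissible and, for every good $r\geq0.8n$, each $r$-piece of each $y\in Y$ has a $\rho$-model with $\rho\geq N/6$.
\end{corollary}
\begin{proof}
The hypothesis forces $N>300$. So $0.4n\geq N/6$ and
$$P(n)\leq4.1\cdot10^{-5}n^2/\log_2N.$$
If a piece had no such model, Proposition~\ref{pps_double}, applied with $\cE=\{yg\}$ and $R=n$, would give $P(N)\geq2^{6\log_2N}=N^6$.
\end{proof}

\section{Pockets and cores}\label{sec6}

In this section, $X$ is a subshift of finite type of range $\rho_0$ satisfying (\ref{eq_slow}), and $Y\subset X$ is infinite and minimal. Pieces and walls are defined with respect to $Y$, at radii $r\geq\rho_0$. By minimality, $Y$ has no isolated point, and each finite pattern of $Y$ occurs in every sufficiently large ball of every $y\in Y$.

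A subset of $G$ is \emph{thick} if it contains balls of every radius, and \emph{dense} if it meets every ball of some fixed radius. A wall is dense if its set of endpoints is dense. The next two lemmas use Remark~\ref{rem_paste} to produce many elements of $X$. Cohen \cite{Cohen} used cutting and pasting along finite sets to study groups with several ends, and here periodic walls take the place of those finite sets.

\begin{lemma}\label{lem_thick}
No $r$-wall has two thick sides.
\end{lemma}
\begin{proof}
Suppose that $W$ has two thick sides. After a translation, $1$ is the initial vertex of an edge of $W$. Choose distinct $y^1,y^2\in Y$ with the corresponding ordinary $r$-pattern at $1$. By Lemma~\ref{lem_force}, both have the wall $W$, with the same patterns at its endpoints. They differ at some point $d$. Let $D$ be the side containing $d$, and let $F\ni d$ be a ball centred at $1$ of radius greater than $r$.

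\begin{claim}
After replacing $y^i$ by an element of $Y$ that agrees with it on $F$, we may assume that $y^i$ contains a copy $h_iD$ of $D$ with $h_iD\subset D\setminus F$.
\end{claim}

Indeed, since $G\setminus D$ is thick, there is $u$ such that $uF\subset G\setminus D$ and $y^iu=y^i$ on $F$. The copy $uW$ has an edge in $G\setminus D$, so $D$ lies in one of its sides. If $D\subset uD$, we replace $y^i$ by $y^iu$ and take $h_i:=u^{-1}$.

Otherwise $D\cap uD=\emptyset$. Let $D'$ be any thick side of a wall of $y^i$. There is $v$ such that $v(F\cup uF)\subset D'$ and $y^iv=y^i$ on $F\cup uF$. The set $G\setminus D'$ lies in one side of $vW$ and in one side of $vuW$. Since $vD$ and $vuD$ are disjoint, one of them is contained in $D'$. Starting from $D'=D$ and iterating, we obtain copies $D\supset D_1\supset D_2\supset\cdots$ with distinct walls. By (\ref{eq_nested}), $D_jB_j\subset D$, so $D_j$ misses $F$ for large $j$. This proves the claim.

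\medbreak
Let $X_0$ be the set of elements of $X$ with the same $r$-patterns as $y^1$ at the endpoints of $W$, and let $f(R)$ be the number of their restrictions to $D\cap B_R$. Given $w\in X_0$ and $i\in\{1,2\}$, paste $wh_i^{-1}$ into $y^i$ on $h_iD$. By Remark~\ref{rem_paste} and (\ref{eq_nested}), the result belongs to $X_0$. Its letter at $d$ determines $i$. With $\ell:=\max\{|d|,|h_1|,|h_2|\}$, we conclude that $f(R+\ell)\geq2f(R)$ for all $R$. This contradicts (\ref{eq_slow}).
\end{proof}

A wall that is not dense has at least one thick side, and hence exactly one. We call the other side its \emph{pocket}. A pocket lies within bounded distance of its wall, so it contains no dense set. For fixed $r$, the bound is uniform, because there are finitely many walls up to copies.

\begin{lemma}\label{lem_rigid}
Let $D$ be the pocket of an $r$-wall $W$ of $y\in Y$. If $w\in X$ has the same $\rho_0$-patterns as $y$ at the endpoints of $W$, then $w=y$ on $D$.
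\end{lemma}
\begin{proof}
The pockets of two distinct copies of $W$ in $y$ are disjoint. Indeed, they cannot be nested, by (\ref{eq_nested}), since the largest balls they contain have the same radius. They cannot cover $G$, since the complement of one is thick and the other is not.

Assume that $1$ is an initial vertex of $W$. For some $M$, every point of $B_R$ is within distance $M$ of a point $h$ with $\pi_r(y,h)=\pi_r(y,1)$. Let $h_1W,\ldots,h_mW$ be the distinct copies obtained in this way, with $|h_j|\leq R+M$. The stabiliser $H$ of $W$ has infinite index, because $W$ is not dense, and $B_R\subset\bigcup_jh_jHB_M$. Each set $h_jHb$ is a coset of a conjugate of $H$. So Theorem~\ref{thm_gmt} gives $m\geq\sqrt R/(4|S||B_M|)$.

Suppose that $w_d\neq y_d$ for some $d\in D$. On each pocket $h_jD$ we may paste either $yh_j^{-1}$ or $wh_j^{-1}$ into $y$. This gives $2^m$ elements of $X$ with distinct restrictions to $B_{R+M+|d|}$, for every $R$, which contradicts (\ref{eq_slow}).
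\end{proof}

Now fix $y\in Y$. It has finitely many dense $r$-walls, since they all meet a fixed ball. They cut the tree of pieces into finitely many subtrees. The union of the pieces of such a subtree is called an \emph{$r$-region}. Regions are connected. They are invariant under a subgroup of finite index, because $H_W$ has finite index when $W$ is dense.

\begin{lemma}\label{lem_core}
Each $r$-region is the union of a dense piece $V$, called its core, and of the pockets of the non-dense walls adjacent to $V$. If an $r$-region meets an $r'$-region, then their cores meet.
\end{lemma}
\begin{proof}
If there are dense walls, let $V$ be a piece of the region adjacent to one of them. Then $V$ is dense. So the far side of each non-dense wall adjacent to $V$ is its pocket, which contains no dense wall.

If there is no dense wall, walk in the tree, always crossing a wall towards its thick side. By (\ref{eq_nested}), the pockets left behind contain larger and larger balls, so the walk stops at some piece $V$. All far sides at $V$ are pockets, and hence $V$ is dense.

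Let $\cR,\cR'$ be regions with disjoint cores $V,V'$. The set $V'$ is connected and dense, so it lies in a component of $G\setminus V$ that is not a pocket. Thus $V'\cap\cR=\emptyset$. In the same way, the connected dense set $\cR$ lies in a component of $G\setminus V'$ that is not a pocket. Thus $\cR\cap\cR'=\emptyset$.
\end{proof}

We say that a set $\cR\subset G$ is \emph{settled} if there is a subgroup $H$ of finite index such that $y_{hg}=y_g$ for all $h\in H$ and $g\in\cR$. Subsets and finite unions of settled sets are settled. Since $y$ has infinite orbit, $G$ is not settled.

\begin{proposition}\label{pps_settled}
If the core of a region $\cR$ has a $\rho$-model with $\rho\geq\rho_0$, then $\cR$ is settled.
\end{proposition}
\begin{proof}
Let $(z,\Omega,H)$ be a model of the core $V$. Then $z\in X$. The group $H$ has finite index, because the dense set $V$ meets finitely many of its orbits. For every $h\in H$, the configuration $zh\in X$ has the same $\rho$-patterns as $y$ on $VS$. By Lemmas~\ref{lem_rigid} and~\ref{lem_core}, $zh=y$ on $\cR$. If $h$ also preserves $\cR$, we obtain $y_{hg}=z_{hg}=y_g$ for all $g\in\cR$.
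\end{proof}

\section{Proofs of the main results}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
Let $Y$ be the orbit closure of $\eta$ and let $n:=\lfloor N/2\rfloor$. If $P(n)\leq n$, take $Z=G$ and use Remark~\ref{rem_MH}. Otherwise, $n$ is admissible. Choose a good $r\geq0.8n$, and let $Z$ be the set of positions where the $r$-pattern of $\eta$ is ordinary.

By Corollary~\ref{cor_models}, each piece $V$ has a $\rho$-model $(z,\Omega,H)$ with $\rho\geq N/6$. Put $H_V:=H$, and let $\eta_V$ be equal to $z$ on $\Omega B_\rho$ and to a fixed letter elsewhere. Definition~\ref{dfn_model} gives (i) and the inclusions $H_W\subset H_V$. By Lemmas~\ref{lem_groups} and~\ref{lem_good}(i), the number of $H_W$-orbits on $W$ is at most $|S|k\leq125|S|P(N)/N$. Finally, copies of a wall have conjugate groups.
\end{proof}

For the quadratic bound in Theorem~\ref{thm_sft}, the idea is to follow a region that is not settled through many scales. The doublings obtained at the different scales then multiply.

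\begin{proof}[Proof of Theorem~\ref{thm_sft}]
Fix $y\in Y$ and write $P:=P_Y$. By Remark~\ref{rem_MH}, $P(n)>n$ for all $n$. If $P(N)\leq10^{-5}N^2/\log_2N$ for some $N\geq\max\{2,6\rho_0\}$, then Corollary~\ref{cor_models} and Proposition~\ref{pps_settled} show that $G$ is a finite union of settled regions. This is impossible, which proves the second assertion.

For the first, suppose that $P(n)\leq10^{-5}n^2$ for all $n\geq4^{j_0}$, where $0.4\cdot4^{j_0}\geq\rho_0$. For $j\geq j_0$, the integer $n_j:=4^j$ is admissible. Choose $r_j\geq0.8n_j$ good for $n_j$.

Let $J>j_0$, and let $\cR_J$ be an $r_J$-region that is not settled. It is covered by the finitely many $r_{J-1}$-regions that meet it, so one of these is not settled. Continuing in this way, we obtain $r_j$-regions $\cR_j$, for $j_0\leq j\leq J$, which are not settled and satisfy $\cR_j\cap\cR_{j-1}\neq\emptyset$. Let $V_j$ be the core of $\cR_j$. By Lemma~\ref{lem_core}, we can choose $g_J\in V_J$ and $g_{j-1}\in V_j\cap V_{j-1}$. By Proposition~\ref{pps_settled}, $V_j$ has no $\rho$-model with $\rho\geq0.4n_j$.

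Start with $\cE=\{yg_J\}$ and $R=n_J$, and apply Proposition~\ref{pps_double} successively for $j=J,\ldots,j_0+1$, with $n=n_j$, $g=g_j$ and $g'=g_{j-1}$. Since $n_j/4=n_{j-1}$, the conclusion of each step is the hypothesis of the next. Each step multiplies the cardinality by at least $2^{25}$, and the separation radius never exceeds $n_J+\sum_{j\leq J}n_j/4\leq2n_J$. Therefore
$$2^{25(J-j_0)}\leq P(2\cdot4^J)\leq2^{4J+2},$$
which is false for large $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_centre}]
Pull $\eta$ back to the product of the free group on $S$ with an infinite cyclic group mapped onto $\langle\zeta\rangle$. The product of the two unit balls is a triangular generating set, whose ball of radius $\lfloor N/2\rfloor$ is mapped into $B_N$. Since the conclusion passes to quotients, we may assume that $S$ is triangular and that $\zeta$ has infinite order.

For small $c$, Theorem~\ref{thm_structure} applies, and $\kappa:=250|S|P_\eta(N)/N$ satisfies $5\kappa\leq N/6$. Each $H_W$ has at most $\kappa$ orbits on the endpoints of $W$. Call a side \emph{narrow} if all its points are within distance $5\kappa$ of the opposite side, and call a wall \emph{wide} if neither of its sides is narrow.

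Suppose that no wall is wide. Walk in the tree, always crossing towards a side that is not narrow. By (\ref{eq_nested}), the walk stops at a piece $V$, all of whose far sides are narrow. Then $G=VB_{N/6}$, so $\eta=\eta_V$ and $H_V$ has finite index.

Otherwise, let $K$ be the intersection of the groups $H_W$ of all wide walls. These walls divide $G$ into $K$-invariant parts. In such a part, choose a piece $V$ adjacent to a wide wall. For any other wall adjacent to $V$, the side containing $V$ is not narrow. So the part lies in $VB_{5\kappa}$, where $\eta=\eta_V$. As $K\subset H_V$, we conclude that $K$ fixes $\eta$.

It remains to describe $K$. Let $W$ be wide. In the quotient graph $\Sigma:=H_W\backslash G$, the endpoints of $W$ form a connected set $\Theta$ with at most $\kappa$ vertices. The element $\zeta$ acts on $\Sigma$ by an automorphism. Its orbits, which we call \emph{lines}, are connected and have a common cardinality $j_W\leq\infty$.

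\medbreak{\it Case 1.} Suppose that $j_W\leq\kappa$. Then $\zeta^{j_W}\in H_W$. Since neither side of $W$ is narrow, each contains a whole coset of $\langle\zeta\rangle$.

\medbreak{\it Case 2.} Suppose that $j_W>\kappa$. We show that every line meets both sides. Assume that a line $O$ lies in one side, and let $O'$ be another line. The $\zeta$-translates of a shortest path from $O$ to $O'$ are disjoint, so at most $\kappa$ of them meet $\Theta$. Hence at most $\kappa$ points of $O'$ lie in the other side. As $O'$ is connected and arbitrary, that side is narrow, a contradiction. Thus every line meets both sides, and therefore meets $\Theta$. So $H_W\langle\zeta\rangle$ has index at most $\kappa$.

If $j_W<\infty$, then $H_W$ has finite index. Suppose that $j_W=\infty$. Then $\Sigma$ has two ends, and the translates of a bi-infinite geodesic pass within distance $\kappa$ of every vertex. If a side were finite in $\Sigma$, then, since it is not narrow, one of these geodesics would leave it through two points of $\Theta$ more than $8\kappa$ apart. This is impossible, so each side contains one end.

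Let $G_0$ be the intersection of the subgroups of index at most $\kappa$ that contain $\zeta$. It has finite index, and $G_0=(H_W\cap G_0)\times\langle\zeta\rangle$. Let $\chi_W\colon G_0\to\Z$ be the projection to the second factor. For large $\ell$, the sets $\{\chi_W>\ell\}$ and $\{\chi_W<-\ell\}$ lie in opposite sides of $W$.

\medbreak
Two distinct walls have a pair of disjoint sides, so Cases 1 and 2 cannot both occur. If all wide walls are in Case 1, then $K$ contains a positive power of $\zeta$. Suppose that they are all in Case 2. For the same reason, no two of the homomorphisms $\chi_W$ are linearly independent. As $\chi_W(\zeta)=1$, they are all equal to a single $\chi$. The groups $H_W$ of finite index are finite in number, by Theorem~\ref{thm_structure}(ii). Hence $K$ contains a subgroup of finite index of $\ker\chi$, or of $G$ if every $j_W$ is finite. In both situations $K\langle\zeta\rangle$ has finite index.
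\end{proof}

\end{document}
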